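# Which dimension does a monomial order measure?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand and Lombardi characterize the Krull dimension of a commutative ring by polynomial identities whose lexicographically least term has coefficient 1. We determine what such identities measure for every rational monomial order and every ring. As a consequence, we characterize the Krull dimension of each polynomial ring $R[T_1,\dots,T_m]$ by identities in $R$. We classify rational orders by the property they define, and show that the lexicographic orders are the only monomial orders that characterize Krull dimension. We also classify archimedean orders, for which the answer changes between two and three variables.

## 1. Introduction

Rings are commutative with 1, and $0\in\mathbb N$. We regard a monomial order $\prec$ in $n\ge1$ variables as a total group order on $\mathbb Z^n$, or on $\mathbb Q^n$, in which the unit vectors $e_j$ are positive.

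A tuple $a\in R^n$ is **$\prec$-dependent** if
$$a^\xi\in\sum_{\eta\in\mathbb N^n,\ \eta\succ\xi}R\,a^\eta\qquad\text{for some }\xi\in\mathbb N^n.$$
Equivalently, $a$ is a zero of a polynomial over $R$ whose trailing (least) term has coefficient 1. Otherwise $a$ is *independent*. Let $\operatorname{Ind}(\prec)$ be the class of rings that have a $\prec$-independent $n$-tuple.

### Known results

- Coquand and Lombardi [CL, Corollary 3.6] deduce from their description of the Krull lattices that $\dim R<n$ if and only if every $n$-tuple is dependent for the lexicographic order. This criterion is also in Lombardi [L].
- Kemper and Trung [KT, Theorem 2.7] show that any monomial order may be used if $R$ is Noetherian.
- Kemper and Yengui [KY, Theorem 6] show that, over arbitrary rings, graded rational orders characterize the valuative dimension $\dim_v$. A constructive treatment is in [LNY].

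For a general rational order, the best result I know is the pair of implications [KY, Theorems 4 and 6]
$$\dim R\ge n\ \Longrightarrow\ R\in\operatorname{Ind}(\prec)\ \Longrightarrow\ \dim_vR\ge n. \tag{1}$$
Kemper and Yengui also show that both implications can fail for irrational orders, and that in two variables only lexicographic orders characterize Krull dimension [KY, Propositions 2, 5 and 7].

### New results

For primes $\mathfrak p\subseteq\mathfrak q$, put
$$h(\mathfrak p,\mathfrak q)=\dim_v(R/\mathfrak p)_{\mathfrak q}\in\mathbb N\cup\{\infty\}.$$
This is the supremum of the ranks of the valuation rings of $\kappa(\mathfrak p)=\operatorname{Frac}(R/\mathfrak p)$ that dominate $(R/\mathfrak p)_{\mathfrak q}$. It is at least 1 if $\mathfrak p\ne\mathfrak q$.

An order is *rational* if there is $A\in GL_n(\mathbb Q)$ with $\xi\succ0\iff A\xi>_{\rm lex}0$. The *level* of $\xi\ne0$ is the position of the first nonzero entry of $A\xi$. The levels number the archimedean classes of $\mathbb Q^n$, so they do not depend on $A$.

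Let $1=t_1<\dots<t_k$ be the levels of the unit vectors, and put $t_{k+1}=n+1$. Let $E_i$ be the span of the unit vectors of level at least $t_i$. To each level $s\in\{1,\dots,n\}$ attach an interval of integers $I_s=[s^-,s^+]\subseteq[1,k]$, where
$$s^-=\max\{i:E_i\text{ contains a vector of level }s\},\qquad s^+=\max\{i:t_i\le s\}.$$
Note that $s^-\le s^+$ and $I_{t_i}=[i,i]$. We call the multiset $\{I_1,\dots,I_n\}$ the **barcode** of $\prec$. Put
$$\rho(p,q)=\#\{s:I_s\subseteq[p,q]\}\qquad(1\le p\le q\le k).$$
This is the number of levels $s<t_{q+1}$ occurring in $E_p$. It is therefore the rank of the submatrix of $A$ formed by the rows of index less than $t_{q+1}$ and the columns $j$ with $e_j\in E_p$.

**Theorem A.** *Let $\prec$ be a rational order and $R$ any ring. Then $R\in\operatorname{Ind}(\prec)$ if and only if $R$ has a chain of primes $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_k$ with*
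$$\sum_{i=p}^q h(\mathfrak p_{i-1},\mathfrak p_i)\ \ge\ \rho(p,q)\qquad\text{for all }1\le p\le q\le k. \tag{2}$$

The case $k=n$ is that of lexicographic orders. There (2) is automatic, and we recover the Coquand–Lombardi criterion. The case $k=1$ is that of graded orders, and we recover the Kemper–Yengui theorem. In all other cases, Theorem A replaces (1) by an equivalence.

The *width* of a rational order is the largest number of intervals $I_s$ with a common point. The *block order* with block sizes $n_1,\dots,n_k$ compares the first $n_1$ exponents by the graded lexicographic order, then the next $n_2$, and so on. Its barcode consists of $n_i$ copies of $[i,i]$ for each $i$.

**Theorem B.** *For any ring $R$ and integers $m\ge0$, $n\ge1$, the following are equivalent.*

1. *$\dim R[T_1,\dots,T_m]<n+m$.*
2. *Every $n$-tuple in $R$ is dependent for every rational order of width at most $m+1$.*
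3. *Every $n$-tuple in $R$ is dependent for every block order with blocks of size at most $m+1$.*

The Coquand–Lombardi criterion is the case $m=0$.

Let $\mathcal H(\prec)$ be the set of $(h_1,\dots,h_k)\in\mathbb Z_{>0}^k$ with $h_p+\dots+h_q\ge\rho(p,q)$ for all $p\le q$. To *merge* a vector is to cut it into consecutive runs and replace each run by its sum.

**Theorem C.** *Let $\prec$ and $\prec'$ be rational orders in $n$ and $n'$ variables.*

1. *$\operatorname{Ind}(\prec)\subseteq\operatorname{Ind}(\prec')$ if and only if every vector of $\mathcal H(\prec)$ with sum $n$ can be merged into a vector of $\mathcal H(\prec')$.*
2. *$\operatorname{Ind}(\prec)=\operatorname{Ind}(\prec')$ if and only if the two barcodes are equal.*
3. *The rational orders in $n$ variables define exactly*
$$\sum_{k=1}^n\binom{\binom k2+n-1}{n-k}$$
*classes of rings. For $n=1,\dots,6$ these numbers are $1,2,5,14,43,143$.*
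4. *Among all monomial orders, rational or not, only the lexicographic orders in $n$ variables define the class $\{R:\dim R\ge n\}$. Only the graded rational orders in $n$ variables define $\{R:\dim_vR\ge n\}$.*

An order is *archimedean* if it is given by $\xi\succ0\iff w\cdot\xi>0$, where $w\in\mathbb R_{>0}^n$ has $\mathbb Q$-linearly independent entries. We then write $\operatorname{Ind}(w)$ and speak of $w$-dependence.

**Theorem D.** *Let $w\in\mathbb R_{>0}^n$ and $w'\in\mathbb R_{>0}^r$ define archimedean orders. Then $\operatorname{Ind}(w)\subseteq\operatorname{Ind}(w')$ if and only if $Cw=\lambda w'$ for some real $\lambda>0$ and some matrix*
$$C\in\mathbb Z^{r\times n}\quad\text{if }r\le2,\qquad\qquad C\in\mathbb N^{r\times n}\quad\text{if }r\ge3.$$

Unlike those of [CL], our proofs use classical mathematics. Orders that are neither rational nor archimedean, which need at least three variables, are covered by Theorem C(4) but are not classified here.

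## 2. Valuations

A *valuation on a ring* $R$ means a valuation $v$ of some field $\kappa(\mathfrak p)$ that is nonnegative on the image of $R$. Its *support* is $\mathfrak p$, and its *centre* is $\mathfrak q=\{x\in R:v(x)>0\}$. We write $\kappa(v)$ for its residue field and put
$$d(v)=\operatorname{trdeg}\bigl(\kappa(v)/\kappa(\mathfrak q)\bigr).$$
The rank $\operatorname{rk}v$ is the number of archimedean classes of nonzero elements of the value group. Ranks and transcendence degrees are taken in $\mathbb N\cup\{\infty\}$. For positive $\gamma,\delta$, we write $\gamma\gg\delta$ if $\gamma>N\delta$ for all $N\in\mathbb N$.

We use the following standard facts [B].

**(V1)** For primes $\mathfrak p\subseteq\mathfrak q$ there is a valuation with support $\mathfrak p$ and centre $\mathfrak q$. A valuation of a field extends to every extension field. In doing so, one may prescribe the values of algebraically independent elements arbitrarily, in any ordered group containing the value group.

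**(V2)** Dividing the value group of $v$ by a convex subgroup gives a *coarsening* $v'$. Then $v$ induces a valuation $\bar v$ of $\kappa(v')$ with $\kappa(\bar v)=\kappa(v)$ and $\operatorname{rk}v=\operatorname{rk}v'+\operatorname{rk}\bar v$. Conversely, $v'$ can be composed with any valuation of $\kappa(v')$.

**(V3)** (Abhyankar's inequality.) If $v$ on $L$ extends $v_0$ on $K$, with value groups $\Gamma\supseteq\Gamma_0$, then
$$\dim_{\mathbb Q}\bigl((\Gamma/\Gamma_0)\otimes\mathbb Q\bigr)+\operatorname{trdeg}\bigl(\kappa(v)/\kappa(v_0)\bigr)\le\operatorname{trdeg}(L/K).$$
In particular, $\operatorname{rk}v+\operatorname{trdeg}(\kappa(v)/\kappa(v_0))\le\operatorname{rk}v_0+\operatorname{trdeg}(L/K)$.

Let $\Delta'\subseteq\Delta$ be convex subgroups of the value group of a valuation $v$ on $R$. Define $v_{\Delta/\Delta'}(x)=v(x)+\Delta'$ if $v(x)\in\Delta$, and $v_{\Delta/\Delta'}(x)=\infty$ otherwise. This is a valuation on $R$ with support $\{x:v(x)\notin\Delta\}$ and centre $\{x:v(x)\notin\Delta'\}$.

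We will also use that an independent tuple in a quotient of $R$ lifts to an independent tuple in $R$.

**Lemma 1.** *A tuple $a\in R^n$ is $\prec$-independent if and only if there is a valuation $v$ on $R$ such that all $v(a_j)$ are finite and $\xi\mapsto\sum_j\xi_jv(a_j)$ is strictly increasing on $(\mathbb Z^n,\prec)$. For an archimedean order $w$, one may take $v$ real-valued with $v(a_j)=w_j$.*

*Proof.* Suppose $v$ exists, and evaluate at $a$ a polynomial with trailing coefficient 1. The trailing term has strictly smaller value than every other term, so the result is nonzero.

Conversely, let $a$ be independent. We reduce to a domain as in [KY]. The values at $a$ of the polynomials with trailing coefficient 1 form a multiplicative set that contains the $a_j$ but not 0. Factoring out a prime disjoint from this set preserves independence. So we may assume that $R$ is a domain and that all $a_j\ne0$.

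In $\operatorname{Frac}R$, consider the ring $\sum_{\xi\succeq0}Ra^\xi$ and its ideal $\sum_{\xi\succ0}Ra^\xi$, where $\xi$ ranges over $\mathbb Z^n$. The ideal is proper, since otherwise clearing denominators would give a dependence relation. A valuation with support 0 whose centre contains this ideal has the required property.

In the archimedean case, let $\Delta$ be the convex subgroup generated by $v(a_1)$, and let $\Delta'$ be the largest convex subgroup not containing $v(a_1)$. The valuation $v_{\Delta/\Delta'}$ still has the required property, and $\Delta/\Delta'$ embeds in $\mathbb R$. The values of the $a_j$ define the same order as $w$, so they are proportional to $w$. Rescale. ∎

**Lemma 2.** *If $\operatorname{Ind}(\prec)\subseteq\operatorname{Ind}(\prec')$, then $(\mathbb Z^{n'},\prec')$ embeds in $\Delta/\Delta'$ for some convex subgroups $\Delta'\subseteq\Delta$ of $(\mathbb Z^n,\prec)$. In particular, $\prec'$ is rational if $\prec$ is, and archimedean if $\prec$ is.*

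*Proof.* A valuation ring $V$ with value group $(\mathbb Z^n,\prec)$ lies in $\operatorname{Ind}(\prec)$. The valuation ring of any valuation on $V$ is a localization of a quotient of $V$ by a prime. Its value group therefore has the form $\Delta/\Delta'$. Apply Lemma 1 to $\prec'$. ∎

**Lemma 3.**

(a) *If $\mathfrak p\subseteq\mathfrak p'\subseteq\mathfrak q$, then $h(\mathfrak p,\mathfrak p')+h(\mathfrak p',\mathfrak q)\le h(\mathfrak p,\mathfrak q)$.*

(b) *Let $v$ have support $\mathfrak q_0$ and centre $\mathfrak q_l$. If $\mathfrak q_0\subseteq\dots\subseteq\mathfrak q_l$ are centres of coarsenings of $v$, then*
$$\operatorname{rk}v+d(v)\le\sum_{i=1}^lh(\mathfrak q_{i-1},\mathfrak q_i).$$

(c) *Let $h(\mathfrak p,\mathfrak q)\ge r+t$, with integers $r\ge1$ and $t\ge0$. Then at least one of the following holds.*

- (i) *Some valuation $v$ with support $\mathfrak p$ and centre $\mathfrak q$ has $\operatorname{rk}v\ge r$ and $d(v)\ge t$.*
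- (ii) *There are a prime $\mathfrak p\subsetneq\mathfrak p'\subsetneq\mathfrak q$ and an integer $1\le c\le t$ with $h(\mathfrak p,\mathfrak p')\ge r+t-c$ and $h(\mathfrak p',\mathfrak q)\ge c$.*

*Proof.* (a) Take valuations $v,v'$ for the pairs $(\mathfrak p,\mathfrak p')$ and $(\mathfrak p',\mathfrak q)$. Extend $v'$ to $\kappa(v)$ and compose.

(b) First let $l=1$. For each integer $0\le e\le d(v)$, the field $\kappa(v)$ has a valuation of rank at least $e$ that is trivial on $\kappa(\mathfrak q_1)$. Composing $v$ with it does not change the centre. This gives the inequality.

For $l>1$, let $v_1$ be a coarsening with centre $\mathfrak q_1$. Let $\bar v$ be the induced valuation of $\kappa(v_1)$, and let $v_2$ be its restriction to $\kappa(\mathfrak q_1)$. By (V3),
$$\operatorname{rk}\bar v+\operatorname{trdeg}\bigl(\kappa(v)/\kappa(v_2)\bigr)\le\operatorname{rk}v_2+d(v_1).$$
Adding $\operatorname{rk}v_1+d(v_2)$ gives
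$$\operatorname{rk}v+d(v)\le\bigl(\operatorname{rk}v_1+d(v_1)\bigr)+\bigl(\operatorname{rk}v_2+d(v_2)\bigr).$$
Since $v_2=v$ on $R\setminus\mathfrak q_1$, the primes $\mathfrak q_1,\dots,\mathfrak q_l$ are centres of coarsenings of $v_2$. The claim follows by induction.

(c) Put $N=r+t$. Choose the largest integer $e\le t$ for which some $v$ with support $\mathfrak p$ and centre $\mathfrak q$ has $\operatorname{rk}v\ge N-e$ and $d(v)\ge e$. The value $e=0$ qualifies. If $e=t$, then (i) holds.

Suppose $e<t$. Then $v$ has a proper coarsening $v'$ of rank at least $N-e-1\ge1$. Its centre $\mathfrak p'$ differs from $\mathfrak p$, because $v'$ is nontrivial.

If $\mathfrak p'=\mathfrak q$, then the nontrivial valuation induced on $\kappa(v')$ is trivial on $\kappa(\mathfrak q)$. So (V3) gives $d(v')\ge d(v)+1$, contradicting the maximality of $e$. Hence $\mathfrak p\subsetneq\mathfrak p'\subsetneq\mathfrak q$.

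We have $h(\mathfrak p,\mathfrak p')\ge N-e-1$, and (b) gives $h(\mathfrak p,\mathfrak p')+h(\mathfrak p',\mathfrak q)\ge N$. Thus (ii) holds with $c=\min\{e+1,\,h(\mathfrak p',\mathfrak q)\}$. ∎

## 3. Proof of Theorem A

Let $B_i$ be the set of indices $j$ such that $e_j$ has level $t_i$.

### Necessity

Let $a$ be independent, and take $v$ as in Lemma 1. Let $\Delta_i$ be the convex subgroup generated by the $v(a_j)$ with $j\in B_i$, and put $\Delta_{k+1}=0$. Define primes
$$\mathfrak p_i=\{x\in R:v(x)\notin\Delta_{i+1}\}\qquad(0\le i\le k).$$
They increase strictly, since $a_j\in\mathfrak p_i\setminus\mathfrak p_{i-1}$ for $j\in B_i$.

The valuation $v_{\Delta_p/\Delta_{q+1}}$ has support $\mathfrak p_{p-1}$ and centre $\mathfrak p_q$, and the intermediate $\mathfrak p_i$ are centres of its coarsenings. Its value group contains the image of $E_p\cap\mathbb Z^n$, in which the levels $s<t_{q+1}$ remain distinct archimedean classes. So its rank is at least $\rho(p,q)$, and Lemma 3(b) gives (2).

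### Sufficiency

An *allocation* for a chain $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_k$ is a map $\phi:\{1,\dots,n\}\to\{1,\dots,k\}$ such that
$$\phi(s)\in I_s\ \text{ for all }s,\qquad|\phi^{-1}(i)|\le h(\mathfrak p_{i-1},\mathfrak p_i)\ \text{ for all }i.$$

A chain satisfying (2) has an allocation. Indeed, let $S$ be a set of levels, and split $U=\bigcup_{s\in S}I_s$ into maximal intervals of integers $[p,q]$. Each $I_s$ with $s\in S$ lies in one of them, so
$$|S|\le\sum_{[p,q]}\rho(p,q)\le\sum_{i\in U}h(\mathfrak p_{i-1},\mathfrak p_i).$$
Now apply Hall's marriage theorem [H], with $\min\{n,h(\mathfrak p_{i-1},\mathfrak p_i)\}$ copies of each $i$.

Among all chains of length $k$ and all their allocations, choose a pair maximizing $\sum_s\phi(s)$. After factoring out $\mathfrak p_0$, we may assume $\mathfrak p_0=0$. Put
$$P_i=\{s:\phi(s)=i=s^+\},\qquad Q_i=\{s:\phi(s)=i<s^+\}.$$
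The least element of $P_i$ is $t_i$.

**Step 1: a valuation for each link of the chain.** Apply Lemma 3(c) to $\mathfrak p_{i-1}\subsetneq\mathfrak p_i$ with $r=|P_i|$ and $t=|Q_i|$.

Suppose (ii) holds. Then $Q_i\ne\emptyset$, so $i<k$. By Lemma 3(a),
$$h(\mathfrak p',\mathfrak p_{i+1})\ge c+h(\mathfrak p_i,\mathfrak p_{i+1}).$$
Replace $\mathfrak p_i$ by $\mathfrak p'$, and reassign $c$ elements of $Q_i$ to $i+1$. This gives an allocation for the new chain with a larger sum, a contradiction.

Hence there is a valuation $v_i$ with support $\mathfrak p_{i-1}$ and centre $\mathfrak p_i$ such that $\operatorname{rk}v_i\ge|P_i|$ and $d(v_i)\ge|Q_i|$. We can therefore choose units $y_s$ of $R_{\mathfrak p_{i-1}}$, for $s\in\phi^{-1}(i)$, with two properties:

- For $s\in P_i$ the values $v_i(y_s)$ are positive, and $v_i(y_s)\gg v_i(y_{s'})$ whenever $s<s'$ in $P_i$.
- For $s\in Q_i$ we have $v_i(y_s)=0$, and the residues of these $y_s$ are algebraically independent over $\kappa(\mathfrak p_i)$.

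Both properties persist if $y_{t_i}$ is multiplied by an element of $R\setminus\mathfrak p_{i-1}$.

**Step 2: the tuple.** For each $s$, choose a positive vector $\varepsilon_s\in E_{s^-}$ of level $s$. A subspace of dimension $d$ contains vectors of exactly $d$ levels, so $\{\varepsilon_s:s^-\ge i\}$ is a basis of $E_i$. After dividing all $\varepsilon_s$ by a suitable positive integer, we have $e_j=\sum_sc_{sj}\varepsilon_s$ with $c_{sj}\in\mathbb Z$. Put
$$a_j=\prod_sy_s^{c_{sj}}\in\operatorname{Frac}R.$$

Let $j\in B_i$. Then $c_{t_i,j}\ge1$, and $c_{sj}\ne0$ implies $\phi(s)\ge s^-\ge i$. So $a_j$ is a unit of $R_{\mathfrak p_{i-1}}$.

For $i=k,k-1,\dots,1$ in turn, multiply $y_{t_i}$ by a common denominator in $R\setminus\mathfrak p_{i-1}$ of the current $a_j$ with $j\in B_i$. This puts those $a_j$ in $R$, and does not change the $a_j$ with $j\in B_{i+1}\cup\dots\cup B_k$. Thus we may assume $a\in R^n$.

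**Step 3: assembling the valuations.** By descending induction on $i$, we construct a valuation $u_i$ on $R$ with support $\mathfrak p_{i-1}$ and the following property. The values $u_i(y_s)$ with $\phi(s)\ge i$ are positive, and $u_i(y_s)\gg u_i(y_{s'})$ whenever $s<s'$. Start with the trivial valuation $u_{k+1}$ of $\kappa(\mathfrak p_k)$.

A new archimedean class can be inserted anywhere in an ordered group $\Gamma$. Given a convex subgroup $\Delta$, order $\Gamma\oplus\mathbb Z$ by comparing first in $\Gamma/\Delta$, then in $\mathbb Z$, then in $\Gamma$.

The residues of the $y_s$ with $s\in Q_i$ are algebraically independent over $\kappa(\mathfrak p_i)$. So, by (V1), we can extend $u_{i+1}$ from $\kappa(\mathfrak p_i)$ to $\kappa(v_i)$ in such a way that the residues of all $y_s$ with $s\in Q_i$ or $\phi(s)>i$ have values in the required order. Let $u_i$ be the composite of $v_i$ with this extension. It is nonnegative on $R$.

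For $s\in P_i$, the values $u_i(y_s)$ are correctly ordered among themselves, and they are infinitely larger than the other values under consideration. This is the required order: the elements of $P_i$ satisfy $s<t_{i+1}$, while all other $s$ with $\phi(s)\ge i$ satisfy $s\ge t_{i+1}$.

Finally, $\varepsilon_s\mapsto u_1(y_s)$ defines an order embedding of $\bigoplus_s\mathbb Z\varepsilon_s$ that sends $e_j$ to $u_1(a_j)$. By Lemma 1, $a$ is independent. ∎

## 4. Polynomial rings

Formulas of the following kind go back to Jaffard [J]. We include a proof of the form we need.

**Lemma 4.** *For $R\ne0$,*
$$\dim R[T_1,\dots,T_m]=m+\sup\sum_{i=1}^k\min\{h(\mathfrak p_{i-1},\mathfrak p_i),\,m+1\},$$
*where the supremum is over all chains of primes $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_k$ of $R$, with $k\ge0$.*

*Proof.* For a prime $\mathfrak Q$ of $R[T]$, put
$$\delta(\mathfrak Q)=\operatorname{trdeg}\bigl(\kappa(\mathfrak Q)/\kappa(\mathfrak Q\cap R)\bigr)\in\{0,\dots,m\}.$$
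We claim that if $\mathfrak Q\subsetneq\mathfrak Q'$ contract to $\mathfrak p\subseteq\mathfrak p'$, then
$$1+\delta(\mathfrak Q')-\delta(\mathfrak Q)\le\min\{h(\mathfrak p,\mathfrak p'),\,m+1\}. \tag{3}$$

If $\mathfrak p=\mathfrak p'$, the left side is at most 0, by dimension theory over the field $\kappa(\mathfrak p)$. Otherwise, take a valuation with support $\mathfrak Q$ and centre $\mathfrak Q'$, and let $v$ be its restriction to $R$. By (V3), $\delta(\mathfrak Q')\le\delta(\mathfrak Q)+d(v)$. By Lemma 3(b), $1+d(v)\le h(\mathfrak p,\mathfrak p')$. The bound $m+1$ is clear. Summing (3) along a chain in $R[T]$ proves the inequality $\le$.

For the reverse inequality, let $1\le e\le\min\{h(\mathfrak p,\mathfrak q),m+1\}$. We show by induction on $e$ that there is a chain of length $e$ from $\mathfrak p[T]$ to $\mathfrak q[T]$. Apply Lemma 3(c) with $r=1$ and $t=e-1$. In case (ii), concatenate the chains of lengths $e-c$ and $c$ given by induction.

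In case (i), choose $y_1,\dots,y_{e-1}\in\kappa(\mathfrak p)$ of value 0 whose residues are algebraically independent over $\kappa(\mathfrak q)$. Let $\mathfrak Q_j$ be the kernel of the map $R[T]\to\kappa(\mathfrak p)[T_{j+1},\dots,T_m]$ that substitutes $y_l$ for $T_l$ when $l\le j$. Then
$$\mathfrak p[T]=\mathfrak Q_0\subsetneq\mathfrak Q_1\subsetneq\dots\subsetneq\mathfrak Q_{e-1}\subsetneq\mathfrak q[T].$$
The last inclusion follows from the independence of the residues. It is strict because $\mathfrak Q_{e-1}\cap R=\mathfrak p$.

Concatenate these chains along $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_k$, and append the $m$ primes $(\mathfrak p_k,T_1,\dots,T_j)$. ∎

**Proof of Theorem B.** We may assume $R\ne0$.

Suppose statement 2 fails for some order. By Section 3, there is a chain with an allocation $\phi$. The width condition gives
$$|\phi^{-1}(i)|\le\min\{h(\mathfrak p_{i-1},\mathfrak p_i),\,m+1\}.$$
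These fibre sizes sum to $n$, so statement 1 fails by Lemma 4. Thus 1 implies 2. Clearly 2 implies 3.

Suppose statement 1 fails. Lemma 4 gives a chain whose sum is at least $n$. Shortening the chain if necessary, we find positive integers $n_i\le\min\{h(\mathfrak p_{i-1},\mathfrak p_i),m+1\}$ with sum $n$. By Theorem A, $R$ has an independent tuple for the block order with these block sizes. So statement 3 fails. ∎

**Example.** Order exponent vectors in three variables by comparing $(\xi_1+\xi_2,\ \xi_3,\ \xi_1)$ lexicographically. The barcode is $\{[1,1],[2,2],[1,2]\}$, so (2) reduces to $h(\mathfrak p_0,\mathfrak p_1)+h(\mathfrak p_1,\mathfrak p_2)\ge3$. By Lemmas 3(a) and 4, *every triple in $R$ is dependent for this single order if and only if $\dim R[T]\le3$.*

## 5. Proof of Theorem C

We obtain test rings by iterating the classical $D+M$ construction.

**Lemma 5.** *For each $\mathbf h=(h_1,\dots,h_k)\in\mathbb Z_{>0}^k$ there is a domain $R_{\mathbf h}$ whose spectrum is a chain $\mathfrak q_0\subsetneq\dots\subsetneq\mathfrak q_k$, with $h(\mathfrak q_{p-1},\mathfrak q_q)=h_p+\dots+h_q$ for all $p\le q$.*

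*Proof.* Put $R_k=K_k=\mathbb Q$. Given a domain $R_i$ with fraction field $K_i$, take new indeterminates and set
$$V_i=K_i(z_1,\dots,z_{h_i-1})[t]_{(t)},\qquad R_{i-1}=R_i+tV_i,\qquad K_{i-1}=\operatorname{Frac}V_i.$$
The ideal $tV_i$ of $R_{i-1}$ is prime, with quotient $R_i$. Every nonzero element of $R_{i-1}$ divides a power of each element of $tV_i$, so every nonzero prime contains $tV_i$. Hence the spectrum of $R_{\mathbf h}:=R_0$ is a chain with $R_0/\mathfrak q_i=R_i$.

The valuation of $V_i$ has rank 1 and residual transcendence degree $h_i-1$ over $K_i$. So Lemma 3(a),(b) give the lower bound. A valuation with support $\mathfrak q_{p-1}$ and centre $\mathfrak q_q$ is trivial on the subfield $K_q\subseteq K_{p-1}$. By (V3), its rank is at most $\operatorname{trdeg}(K_{p-1}/K_q)=h_p+\dots+h_q$. ∎

Observe that for any map $\phi$ with $\phi(s)\in I_s$ for all $s$, the fibre sizes form a vector of $\mathcal H(\prec)$ with sum $n$.

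**Part 1.** Assume the inclusion, and let $\mathbf h\in\mathcal H(\prec)$. Then $R_{\mathbf h}\in\operatorname{Ind}(\prec')$, so some subchain of its spectrum satisfies (2) for $\prec'$. Moving the ends of this subchain to $\mathfrak q_0$ and $\mathfrak q_k$ preserves (2). Its heights then form a merge of $\mathbf h$ that lies in $\mathcal H(\prec')$.

Conversely, let $R\in\operatorname{Ind}(\prec)$, and take a chain with an allocation. Merge the vector of fibre sizes into a vector of $\mathcal H(\prec')$. By Lemma 3(a), the corresponding subchain satisfies (2) for $\prec'$.

**Part 2.** Equal barcodes give equal classes, by Theorem A. Conversely, the class $\operatorname{Ind}(\prec)$ determines $k$, which is the least Krull dimension of its members. It then determines
$$\mathcal H(\prec)=\{\mathbf h\in\mathbb Z_{>0}^k:R_{\mathbf h}\in\operatorname{Ind}(\prec)\}.$$
Choosing $\phi(s)\in I_s$ outside $[p,q]$ whenever possible shows that
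$$\rho(p,q)=\min_{\mathbf h\in\mathcal H(\prec)}(h_p+\dots+h_q).$$
Finally, $\rho$ determines the multiplicity of each interval by inclusion–exclusion.

**Part 3.** We show that every multiset of $n$ subintervals of $[1,k]$ that contains all the singletons is a barcode. List its members as $I_1,\dots,I_n$ by increasing right endpoint. Among those ending at $i$, put a copy of $[i,i]$ first, and call its position $t_i$.

Let column $s$ of $A$ be $e_s$ if $s$ is one of the $t_i$. Otherwise let it be $e_{t_p}+e_s$, where $p$ is the left endpoint of $I_s$. The matrix $A$ is unitriangular and nonnegative, so it defines a rational monomial order. The levels of the unit vectors are the $t_i$, and $AE_i$ is spanned by the $e_s$ with $\min I_s\ge i$. So the order has the prescribed barcode.

For fixed $k$, a barcode thus amounts to an arbitrary multiset of $n-k$ intervals chosen from $\binom{k+1}2$ possibilities. This gives the formula.

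**Part 4.** Both classes are defined by rational orders in $n$ variables, with $k=n$ and $k=1$ respectively. Any other order defining one of them is rational by Lemma 2, and has the same barcode by Part 2. If $k=n$, the unit vectors lie in distinct archimedean classes, so the order is lexicographic for some ordering of the variables. If $k=1$, the first row of $A$ is positive, which is the definition of a graded order. ∎

## 6. Proof of Theorem D

If $\operatorname{Ind}(w)\subseteq\operatorname{Ind}(w')$, Lemma 2 gives an order embedding $\sum\mathbb Zw'_j\to\sum\mathbb Zw_i$. Such an embedding is multiplication by some $\lambda>0$. Thus $Cw=\lambda w'$ for an integer matrix $C$, and $r\le n$.

If $Cw=\lambda w'$ with $C$ nonnegative, take the monomials in a $w$-independent tuple whose exponents are the rows of $C$. They are $w'$-independent by Lemma 1. For $r=1$, such a $C$ always exists.

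It remains to prove that an integer matrix suffices for $r=2$, and that a nonnegative matrix is necessary for $r\ge3$.

### 6.1. Two variables

By Lemma 1 and rescaling, the first assertion follows from the next proposition.

**Proposition 6.** *Let $\alpha>0$ be irrational. If $R$ has a real valuation $v$ whose value group contains $1$ and $\alpha$, then $R\in\operatorname{Ind}(\alpha,1)$.*

*Proof.* We may assume that $v$ has support 0. Suppose every pair in $R$ is $(\alpha,1)$-dependent. We show that every positive $\gamma$ in the value group has a positive integer multiple in $v(R)$. Then $N\alpha,N\in v(R)$ for some $N\ge1$, which contradicts Lemma 1.

Write $\gamma=v(a)-v(b)$ with nonzero $a,b\in R$. We may assume $v(b)>0$. Choose positive integers $p,q$ such that $\beta=q\alpha/p$ satisfies $1<\beta<v(a)/v(b)$. Dividing a dependence relation for $(a^p,b^q)$ by its trailing term gives a finite sum
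$$1=\sum c_{ij}a^ib^j,\qquad c_{ij}\in R,\quad i,j\in\mathbb Z,\quad\beta i+j>0.$$
Choose a rational $\tau$ near $\beta$ and an integer $L\ge1$ such that $1+1/L\le\tau<v(a)/v(b)$, and $\tau i+j\ge1/L$ for every term.

Let $g$ be the sum of the terms with $i\le0$. Then $1-g$ is the sum of the terms with $i>0$, so $g\in R[1/b]$. Put
$$f=g^{L+1}a/b\in R[1/b].$$

Let $\nu$ be any valuation on $R$ with support 0. In the divisible hull of its value group,
$$\nu(a^ib^j)=i\bigl(\nu(a)-\tau\nu(b)\bigr)+(\tau i+j)\nu(b).$$

- If $\nu(a)\ge\tau\nu(b)$, then $\nu(1-g)\ge\nu(b)/L$, so $\nu(g)\ge0$. Also $\nu(a/b)\ge\nu(b)/L$.
- If $\nu(a)<\tau\nu(b)$, then $\nu(g)\ge\nu(b)/L$. Also $\nu(a/b)\ge-\nu(b)$.

In both cases $\nu(f)\ge\nu(b)/L$. So $z=f^L/b$ lies in every valuation overring of $R$, and is integral over $R$. Hence $R[z]$ is a finitely generated $R$-submodule of $R[1/b]$, and $b^sR[z]\subseteq R$ for some $s\ge1$. In particular, $f^{Ls}=b^sz^s\in R$.

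The valuation $v$ falls under the first case, with $v(1-g)>0$. So $v(g)=0$ and $v(f^{Ls})=Ls\gamma$. ∎

### 6.2. Three or more variables

Let $n\ge r\ge3$, and suppose there are no $C\in\mathbb N^{r\times n}$ and $\lambda>0$ with $Cw=\lambda w'$. We construct a ring in $\operatorname{Ind}(w)\setminus\operatorname{Ind}(w')$.

**Auxiliary rings.** Let $N\ge3$. Let $\omega\in\mathbb R^N$ have $\mathbb Q$-linearly independent entries, and let the entries of $u\in\mathbb R^N$ be algebraically independent over $\mathbb Q(\omega,w')$. Put
$$M=\{\xi\in\mathbb Z^N:\omega\cdot\xi\ge0,\ u\cdot\xi\ge0\}.$$
The corresponding real cone has nonempty interior, so $M$ generates $\mathbb Z^N$. Both inequalities are strict for nonzero $\xi\in M$.

Let $W(\omega,u)\subseteq\mathbb Q(x_1,\dots,x_N)$ be the localization of $\mathbb Q[x^\xi:\xi\in M]$ at the ideal generated by its nonconstant monomials. It is a local ring with maximal ideal $\mathfrak m$ and residue field $\mathbb Q$. The monomial valuation $v_\omega$, with $v_\omega(x^\xi)=\omega\cdot\xi$, has centre $\mathfrak m$. Its finite values on $W(\omega,u)$ are the numbers $\omega\cdot\xi$ with $\xi\in M$.

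**Lemma 7.** *If $b\in W(\omega,u)^r$ is $w'$-independent, then $v_\omega(b)=(v_\omega(b_j))_j$ is a positive multiple of $w'$.*

*Proof.* By Lemma 1, there is a real valuation $\nu$ with $\nu(b)=w'$. It is trivial on $\mathbb Q$.

Each nonconstant monomial of $W(\omega,u)$ divides a power of every other. If one of them had infinite value, the support of $\nu$ would be $\mathfrak m$, and $\nu$ would be trivial. So $\xi\mapsto\nu(x^\xi)$ extends to a linear form $\ell$ that is nonnegative on the cone. That is,
$$\ell=\alpha\omega+\beta u\qquad\text{with }\alpha,\beta\ge0.$$

Let $G$ be the $\mathbb Q$-span of the value group of $\nu$, and let $G'=\sum\mathbb Qw'_j\subseteq G$. By (V3), $\dim G\le N$. So the map $\mathbb Q^N\to G/G'$ induced by $\ell$ has a kernel of dimension at least $r\ge3$. Choose linearly independent $\xi_1,\xi_2,\xi_3$ in this kernel.

The three numbers $u\cdot\xi_j$ are algebraically independent over $\mathbb Q(\omega,w')$. If $\beta\ne0$, they all lie in $\mathbb Q(\omega,w')(\alpha,\beta)$, which is impossible. So $\beta=0$.

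Suppose that also $\alpha=0$. Then the centre $\mathfrak q$ of $\nu$ contains no monomial. A valuation with support $\mathfrak q$ and centre $\mathfrak m$ defines a homomorphism on $\mathbb Z^N$ that is positive on $M\setminus\{0\}$.

By the algebraic independence of the entries of $u$, the forms $\omega$ and $u$ are linearly independent on every rational plane. Hence every sublattice of rank 2 meets $M\setminus\{0\}$, and the kernel of this homomorphism has rank at most 1. By (V3), $\operatorname{trdeg}(\kappa(\mathfrak q)/\mathbb Q)\ge N-1$. Since $\kappa(\mathfrak q)\subseteq\kappa(\nu)$, applying (V3) to $\nu$ gives $\dim G\le1$, a contradiction.

Thus $\alpha>0$. Distinct monomials then have distinct $\nu$-values, so $\nu=\alpha v_\omega$. ∎

**Choice of directions.** Let
$$\Lambda=\{C\in\mathbb Q^{r\times n}:Cw\in\mathbb Rw'\}.$$
By assumption, $\Lambda$ contains no nonzero nonnegative matrix. Neither does its real span, because the nonnegative matrices in that span form a rational polyhedral cone.

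By compactness of the unit sphere of that span, all positive vectors $u_1^0,\dots,u_n^0\in\mathbb R^n$ close enough to $e_1,\dots,e_n$ have the following property:
$$\text{no nonzero }C\in\Lambda\text{ satisfies }Cu_i^0\ge0\text{ for all }i. \tag{4}$$
Fix such vectors whose $n^2$ entries are algebraically independent over $\mathbb Q(w,w')$.

A **stage** consists of the following data:

- a countable domain $B$ containing $\mathbb Q$, with a real valuation $v$ of support 0;
- vectors $\omega,u_1,\dots,u_n\in\mathbb R^N$, for some $N\ge n$, that begin with $w,u_1^0,\dots,u_n^0$ respectively, such that $\omega_{n+1},\dots,\omega_N$ and all entries of the $u_i$ are together algebraically independent over $\mathbb Q(w,w')$;
- embeddings $\pi_i:B\to W_i:=W(\omega,u_i)$ with $v_\omega\circ\pi_i=v$, for $i=1,\dots,n$.

The initial stage is $B=\mathbb Q[x_1,\dots,x_n]$, with $N=n$, $v=v_w$, and the natural inclusions.

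**Lemma 8.** *In a stage, no $b\in B^r$ has $v(b)=\lambda w'$ with $\lambda>0$.*

*Proof.* Suppose $b$ does. There are unique $\xi_j\in\mathbb Z^N$ with $v(b_j)=\omega\cdot\xi_j$. The embeddings $\pi_i$ show that $u_i\cdot\xi_j\ge0$ for all $i,j$.

For $j\ne l$ we have $w'_l(\omega\cdot\xi_j)=w'_j(\omega\cdot\xi_l)$. Comparing coefficients of $\omega_p$ for $p>n$ gives $w'_l\xi_{jp}=w'_j\xi_{lp}$. Since $w'_j/w'_l$ is irrational, $\xi_{jp}=0$. So the $\xi_j$ lie in $\mathbb Z^n$. They are the rows of a nonzero matrix in $\Lambda$ that contradicts (4). ∎

**Lemma 9.** *Given a stage $(B,v)$ and $b\in B^r$, there is a stage $(B',v')$ with $B\subseteq B'$ and $v'|_B=v$ in which $b$ is $w'$-dependent.*

*Proof.* We may assume that all $b_j\ne0$. By Lemmas 7 and 8, there are polynomials $F_i\in W_i[X_1,\dots,X_r]$ with trailing coefficient 1 that vanish at $\pi_i(b)$. Let $\bar F_i\in\mathbb Q[X]$ be the reduction of $F_i$ modulo the maximal ideal $\mathfrak m_i$. Put $F=\prod_i\bar F_i$, and let $X^\xi$ be its trailing term.

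The polynomial $F_i\prod_{l\ne i}\bar F_l$ vanishes at $\pi_i(b)$, has trailing term $X^\xi$, and is congruent to $F$ modulo $\mathfrak m_i$. Hence there are exponents $\xi_0,\dots,\xi_d\succ\xi$ such that, with $\mu_j=b^{\xi_j}$,
$$\pi_i(F(b))=\sum_{j=0}^dc_{ij}\,\pi_i(\mu_j),\qquad c_{ij}\in\mathfrak m_i, \tag{5}$$
for every $i$. Number the exponents so that $v(\mu_0)\le v(\mu_j)$ for all $j$.

Let $K=\operatorname{Frac}B$, and let $z_1,\dots,z_d$ be indeterminates over $K$. Put
$$z_0=\frac{F(b)-\sum_{j\ge1}z_j\mu_j}{\mu_0},\qquad B'=B[z_0,\dots,z_d].$$
The polynomial $F-\sum_jz_jX^{\xi_j}$ shows that $b$ is dependent in $B'$. It remains to make $B'$ into a stage.

Choose real numbers $\theta_1,\dots,\theta_d>0$, smaller than all $v_\omega(c_{ij})$ and algebraically independent over $\mathbb Q(w',\omega,u_1,\dots,u_n)$. Append the entries $\theta_j-v(\mu_0)$ to $\omega$, obtaining $\omega'$. Append $d$ positive entries to each $u_i$, preserving the required algebraic independence. Call the new variables $y_1,\dots,y_d$, and the new rings $W'_i\supseteq W_i$.

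We claim that
$$\pi_i(\mu_l)\,y_j\in W'_i\qquad(0\le l\le d,\ 1\le j\le d). \tag{6}$$
Write $\pi_i(\mu_l)=f/g$, where $f,g$ lie in the monoid algebra defining $W_i$ and $g$ has nonzero constant term. Each monomial of $f$ has $\omega$-weight at least $v(\mu_l)\ge v(\mu_0)$, and nonnegative $u_i$-weight. So both weights of each monomial of $fy_j$ are positive. This proves (6).

Extend $\pi_i$ to $K[z_1,\dots,z_d]$ by
$$\pi_i(z_j)=c_{ij}+\pi_i(\mu_0)\,y_j\qquad(1\le j\le d).$$
This element has value $\theta_j$. The $\theta_j$ are rationally independent modulo $v(K^\times)$, so
$$v_{\omega'}\Bigl(\pi_i\Bigl(\sum_\eta f_\eta z^\eta\Bigr)\Bigr)=\min_\eta\bigl(v(f_\eta)+\theta\cdot\eta\bigr)\qquad(f_\eta\in K).$$
Therefore $\pi_i$ is injective and extends to $K(z_1,\dots,z_d)$, and the valuation $v'=v_{\omega'}\circ\pi_i$ does not depend on $i$. Finally, (5) gives
$$\pi_i(z_0)=c_{i0}-\sum_{j\ge1}\pi_i(\mu_j)\,y_j.$$
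By (6), $\pi_i(B')\subseteq W'_i$. ∎

Starting from the initial stage, apply Lemma 9 repeatedly. All the rings are countable, so a diagonal enumeration ensures that every $r$-tuple of every stage is eventually treated. In the union $R$ of the stages, every $r$-tuple is $w'$-dependent. On the other hand, $R$ carries a valuation with $v(x_j)=w_j$ for $j\le n$, so $(x_1,\dots,x_n)$ is $w$-independent. This proves Theorem D. ∎

**Corollary 10.**

1. *For positive irrationals $\alpha,\beta$, we have $\operatorname{Ind}(\alpha,1)=\operatorname{Ind}(\beta,1)$ if and only if $\alpha$ and $\beta$ lie in the same orbit of $PGL_2(\mathbb Q)$.*
2. *Let $n\ge3$, and let the entries of $w\in\mathbb R_{>0}^n$ be linearly independent over the algebraic numbers. A monomial order defines $\operatorname{Ind}(w)$ if and only if it is the archimedean order obtained by permuting the entries of $w$ and multiplying them by positive rationals.*

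*Proof.* Part 1 restates Theorem D for $n=r=2$.

In Part 2, sufficiency is immediate from Theorem D. An order defining $\operatorname{Ind}(w)$ is archimedean in $n$ variables by Lemma 2. Let $w'$ be its weight vector. Theorem D gives $C,C'\in\mathbb N^{n\times n}$ with $Cw=\lambda w'$ and $C'Cw=\mu w$, where $\lambda,\mu>0$. The eigenvalue $\mu$ is algebraic, so the hypothesis on $w$ forces $C'C=\mu I$. Thus $C$ is a nonnegative matrix with nonnegative inverse, and so has exactly one nonzero entry in each row and column. ∎
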